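# Fréchet Distance in Unweighted Planar Graphs: The Approximation Threshold Is Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hoog, van der Horst, Rotenberg and Wulf [ESA'25] studied the discrete Fréchet distance between two simple paths in an unweighted planar graph. Under the Orthogonal Vector Hypothesis (OVH), they excluded strongly subquadratic approximations with a factor below $1.25$. For paths in a regular tiling, they gave an exact $\tilde O((|P|+|Q|)^{1.5})$-time algorithm.

We determine the approximation threshold. Under OVH there is no strongly subquadratic $(2-\varepsilon)$-approximation, and for every $\varepsilon>0$ we give a strongly subquadratic $(2+\varepsilon)$-approximation. Simple paths are thus easier than walks, for which the threshold is $3$.

We then compute the exact distance in near-linear time in every doubly periodic plane graph, and so in every regular tiling. Only one of the two curves has to be simple. The same algorithm applies to well-behaved planar curves under the $L_1$ metric.

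## 1 Introduction

A person and a dog each follow a trajectory, and neither may go back. The Fréchet distance is the length of the shortest leash with which both can reach the end. For trajectories with $n$ and $m$ vertices, Alt and Godau [1] compute the continuous version in $\tilde O(nm)$ time, and Eiter and Mannila [13] compute the discrete version in $O(nm)$ time. Driemel, van der Hoog and Rotenberg [12] introduced the setting in which the trajectories lie in a graph and the leash is a shortest path.

**Conditional lower bounds.** Bringmann [4] gave the first quadratic conditional lower bound. Buchin, Ophelders and Speckmann [6] excluded factors below $3$ on the real line, and hence for walks in unweighted planar graphs. Such walks revisit the same vertices many times. For simple paths in planar graphs, factor $1.01$ was excluded with edge weights [12]. Van der Hoog, van der Horst, Rotenberg and Wulf [16] excluded factors below $1.25$ without weights.

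**Avoiding lower bounds.** One option is to accept a larger factor. Strongly subquadratic algorithms reach $7+\varepsilon$ [9], $5+\varepsilon$ [19] and, by van der Horst and Ophelders [18], $3+\varepsilon$ in general metric spaces. For simple paths in unweighted planar graphs, this left the threshold between $1.25$ and $3$.

Another option is to restrict the input. For paths in a regular tiling, [16] computes the exact distance in $\tilde O((n+m)^{1.5})$ time. Conradi, van der Hoog, Uldahl and Rotenberg [10] show that the exact problem is quadratically hard in the three-dimensional grid. They also $(1+\varepsilon)$-approximate the distance between two $\lambda$-low-density curves under $L_1$ or $L_\infty$ in $\tilde O(\lambda^{2/d}n^{2-2/d}/\varepsilon^{2-4/d})$ time. At $d=2$ this expression has no polynomial dependence on $\varepsilon$. It may therefore already give a near-linear exact algorithm for two paths in the square tiling, and we claim no priority for that special case.

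**Contribution.** Our main result is that the threshold for simple paths in unweighted planar graphs is exactly $2$ (Theorems 1 and 8). We also strengthen the remaining exact algorithms and the unbalanced lower bound of [16].

| Problem | Previously | This paper |
|---|---|---|
| Planar graphs: excluded factors | below $1.25$ [16] | below $2$ |
| The same, for unbalanced lengths | below $1.25$ [16] | below $5/3$ |
| Planar graphs: subquadratic factor | $3+\varepsilon$ [18] | $2+\varepsilon$ |
| Exact distance in tilings | $\tilde O((n+m)^{1.5})$, regular tilings [16] | $O((n+m)\log^2(n+m))$, all periodic plane graphs |
| Exact $L_1$ distance, $(\varepsilon,\delta)$-curves | $\tilde O(\frac{\sqrt\delta}{\varepsilon}(n+m)^{1.5})$ [16] | $\tilde O(\frac{\delta}{\varepsilon^2}n+m)$ |

The two bounds meet for a structural reason. Our hard instances route every leash through two vertices, as those of [16] do. Conversely, planarity forces the leashes from almost every short piece of a simple path to pass close to just two vertices.

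All our algorithms are deterministic. We do not settle whether the factor $2$ itself is attainable, nor the threshold for unbalanced lengths.

## 2 Preliminaries

Let $P=(p_1,\dots,p_n)$ and $Q=(q_1,\dots,q_m)$ be walks in a connected unweighted graph with shortest-path metric $\operatorname{dist}$. A *path* is a walk without repeated vertices. The *cell* $(i,j)$ lies in column $i$ and row $j$, and its cost is $\operatorname{dist}(p_i,q_j)$. A *traversal* is a sequence of cells in which each step increases one or both indices by one. The Fréchet distance $D(P,Q)$ is the minimum, over traversals from $(1,1)$ to $(n,m)$, of the largest cost visited. A *$c$-approximation* is a value in $[D(P,Q),\,cD(P,Q)]$.

**Decision variant.** Given $\Delta$, a cell is *free* if its cost is at most $\Delta$, and *blocked* otherwise. A cell *reaches* another if a traversal of free cells leads from the first to the second. We use the same words for other matrices of free and blocked cells.

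**Orthogonal vectors.** Given $U,W\subseteq\{0,1\}^d$, the OV problem asks whether some $u\in U$ is orthogonal to some $w\in W$. OVH [21] states that for every $\delta>0$ there is a $c$ such that instances with $|U|=|W|=\nu$ and $d=c\log\nu$ cannot be solved in $O(\nu^{2-\delta})$ time.

**Blocks and wave-fronts.** A *block* is a rectangle $[i_0,i_1]\times[j_0,j_1]$ of cells. Its *entries* are the free cells on its left and bottom sides. Its *exits* are the free cells on its top and right sides. A *run* is a maximal stretch of free cells on one side.

An *update* receives some entries, the *sources*, and returns the exits that they reach. Only the first source of each run matters, and the reached exits form a suffix of each run. Input and output are therefore sorted lists with at most one interval per run. As in [16], we cover the matrix with blocks that overlap in their sides, and move a wave-front from $(1,1)$ to $(n,m)$ by updates.

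**Periodic plane graphs.** A connected plane graph is *periodic* if it is invariant under a rank-two lattice of translations and has finitely many orbits of vertices and edges. Examples are the regular and Archimedean tilings. We treat such a graph as fixed and assume, as [16] does, that $\operatorname{dist}$ can be evaluated in constant time.

## 3 A lower bound for paths in planar graphs

**Theorem 1.** *Assume OVH and let $\varepsilon,\delta>0$. Consider vertex-disjoint paths $P,Q$ in an unweighted planar graph with $N=O(n+m)$ vertices.*

*(a) No algorithm computes a $(2-\varepsilon)$-approximation of $D(P,Q)$ in $O(N^{2-\delta})$ time.*

*(b) For any fixed $\gamma\in(0,1]$, no algorithm computes a $(5/3-\varepsilon)$-approximation in $O((nm)^{1-\delta})$ time on instances with $n=\Theta(m^\gamma)$.*

We go through a matching problem. A *text* $\theta_1\dots\theta_h$ is a string over $\{0,1,2\}$, and a *pattern* $\xi_1\dots\xi_r$ is a string over $\{0,1,2,?\}$. An *occurrence* is a sequence $j_1,\dots,j_{r+1}\in[h+1]$ such that:

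- if $\xi_i$ is a digit, then $j_{i+1}=j_i+1$ and $\xi_i\le\theta_{j_i}$;
- if $\xi_i={?}$, then $j_{i+1}\in\{j_i,j_i+1\}$. In the second case the $?$ is *used*.

Matching with bounded gaps is known to be OV-hard [11]. We need the following variant.

**Lemma 2.** *Given an OV instance with $|U|\le|W|$, one can build in linear time a text of length $\Theta(|W|d)$ and a pattern of length $\Theta(|U|d)$ that ends in a digit. The pattern occurs if and only if there is an orthogonal pair.*

*Proof.* Encode $w\in W$ by the *period* $(2,1-w_1,1)(1,1-w_2,1)\cdots(1,1-w_d,1)$ of $3d$ digits. The text concatenates all periods, with $|U|+2$ more copies of the first one at either end. Write $\langle u\rangle=u_100\,u_200\cdots u_d00$. The pattern is
$$2\,0^{3d-1}\ \ ?\langle u^{(1)}\rangle\ \ ?\langle u^{(2)}\rangle\ \cdots\ ?\langle u^{(|U|)}\rangle\ \ ?\ 0^{3d-2}\,2 .$$
A $2$ matches only the first digit of a period. So in an occurrence, a string $\langle u\rangle$ preceded by $s$ used question marks starts at offset $s \bmod 3d$ in a period. At offsets $0$ and $2$ it always matches. At offset $1$ in the period of $w$, it matches exactly when $u$ is orthogonal to $w$.

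The final digit forces the number of used question marks to be $2$ modulo $3d$. Hence the first used one is followed by some $\langle u\rangle$ at offset $1$, which gives an orthogonal pair. Conversely, given an orthogonal pair $(u,w)$, use only the two question marks around $\langle u\rangle$, and align $\langle u\rangle$ with the period of $w$. ∎

**The paths.** Fix an even $k\ge2$. Each vertex of $P$ and $Q$ gets a label $(x,y)\in\mathbb Z^2$. There are four *letters*, with the following *tips*:
$$\mathtt a:(-k,0),\qquad \mathtt b:(0,-k),\qquad \mathtt A:(0,k),\qquad \mathtt B:(k,0).$$
A letter is a path of $2k$ edges whose labels move in unit steps from $(0,0)$ to the tip and back. Its vertices with nonzero labels are *inside* it. We translate symbols into words:
$$\text{pattern digit }c\mapsto\mathtt{aAb}(\mathtt{BbAb})^c\mathtt B,\qquad ?\mapsto\mathtt{aAb},\qquad\text{text digit }c\mapsto\mathtt{aBb}(\mathtt{BaBb})^c\mathtt A .$$
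The path of a string is obtained by concatenating its words, appending a final $\mathtt a$, and trimming the result to run from the first tip to the last tip. The dog walks on the path $Q$ of the text. The person walks on $P$, which has two versions.

- For (a), $P$ is the path of $?^h\,\xi\,?^h$, and we put $o=0$.
- For (b), $P$ is the path of $\xi$ with a *tail* of $k$ edges at each end. Along a tail, the label moves from $(-k,0)$ out to $(-k,-k)$. We put $o=k/2$.

**The graph.** Add two vertices $\alpha$ and $\beta$. Join each vertex of $Q$ with label $(x,y)$ to $\alpha$ and $\beta$ by new paths, its *spokes*, of lengths $k+1+x$ and $k+1+y$. Do the same for $P$, with spokes that are longer by $o$. To see that the graph is planar, draw $P$ and $Q$ on a line with $\alpha$ above and $\beta$ below. Each letter contributes $O(k^2)$ vertices.

Spoke lengths change by at most one along an edge of $P$ or $Q$, so moving along these paths never shortens a route to $\alpha$ or $\beta$. The two spokes of a vertex have total length at least $k+2$, so $\operatorname{dist}(\alpha,\beta)\ge k+2$. Their lengths differ by at most $k$, so both are shortest paths. Since $\{\alpha,\beta\}$ separates $P$ from $Q$, vertices $p\in P$ and $q\in Q$ with labels $(x,y)$ and $(x',y')$ satisfy
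$$\operatorname{dist}(p,q)=2k+2+o+\min(x+x',\,y+y').\tag{1}$$

**Lemma 3.** *If the pattern occurs, then $D(P,Q)\le k+2+o$.*

*Proof.* By (1), while one walker waits on an $\mathtt a$-tip, the other may visit every vertex that is not inside a $\mathtt B$. While one waits on a $\mathtt b$-tip, the other may visit every vertex that is not inside an $\mathtt A$.

We follow the occurrence symbol by symbol, with both walkers starting on the first tips of their current words. For an unused $?$, the person simply walks to the next word. Otherwise let $c$ be the pattern digit, with $c=0$ for a used $?$. The walkers move as follows.

1. The person advances to the next $\mathtt b$-tip, and then so does the dog.
2. They repeat $c$ times: the person crosses $\mathtt B$, the dog crosses $\mathtt B$, the person crosses $\mathtt A$, the dog crosses $\mathtt B$. Each move ends on the next lower-case tip. The dog's word is long enough because its digit is at least $c$.
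3. The dog advances to the last $\mathtt b$-tip of its word.
4. The person advances to the first tip of the next word, and then so does the dog.

In version (a), the padding extends the occurrence to one that covers the whole text. In version (b), the person waits at the label $(-k,-k)$ while the dog walks the text before and after the occurrence. This is allowed because $\min(x',y')\le0$ on $Q$. The person crosses each tail while the dog is on an $\mathtt a$-tip. ∎

**Lemma 4.** *If $D(P,Q)<2k+2+o$, then the pattern occurs.*

*Proof.* Fix an optimal traversal. All label coordinates are at least $-k$. So while the person is off the tails, (1) gives:

> If one walker is on an $\mathtt A$-tip, the other is inside an $\mathtt a$. If one is on a $\mathtt B$-tip, the other is inside a $\mathtt b$.

Let $t_i$ be a moment at which the person is on the first $\mathtt A$-tip of the word of $\xi_i$. The dog is then inside an $\mathtt a$, say in the word of $\theta_{j_i}$. For the final $\mathtt a$ we put $j_i=h+1$.

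From $t_i$ until the person enters the next $\mathtt a$, the dog cannot visit an $\mathtt A$-tip, so it stays in its word. If $\xi_i$ is a digit $c$, the person meanwhile visits the tips $\mathtt B(\mathtt{AB})^c$. These force the dog into $c+1$ different letters $\mathtt b$, so $c\le\theta_{j_i}$.

Now let $i<r$. After the person leaves the last $\mathtt b$ of the word, the dog cannot visit a $\mathtt B$-tip until $t_{i+1}$. Any two $\mathtt A$'s of $Q$ are separated by a $\mathtt B$, so $j_{i+1}\le j_i+1$. If $\xi_i$ is a digit, the dog is inside a $\mathtt b$ when the person is on the word's last $\mathtt B$-tip. To be inside an $\mathtt a$ at $t_{i+1}$, the dog must cross the next capital letter, which therefore is an $\mathtt A$. Thus $j_{i+1}=j_i+1$. Setting $j_{r+1}=j_r+1$ completes the occurrence. ∎

*Proof of Theorem 1.* The two lemmas give a gap of $\frac{2k+2}{k+2}$ in version (a) and $\frac{5k+4}{3k+4}$ in version (b). Choose $k$ to be a large constant. For (a), the graph has $O(\nu d)$ vertices, so a fast approximation refutes OVH.

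For (b), split $U$ into groups of size $g=\lceil(\nu d)^\gamma/d\rceil$, padding the last group with repeated vectors, and reduce each group separately. Then $m=\Theta(\nu d)$ and $n=\Theta(gd)=\Theta(m^\gamma)$. A fast approximation would solve OV in $\tilde O(\nu^{2-\delta}+\nu^{2-\gamma})$ time. ∎

## 4 Updating a threshold block

Both of our algorithms use one subroutine. A *threshold block* is given by two real sequences $a$ and $b$, and its cell $(i,j)$ is free exactly when $a_i\le b_j$. Such blocks correspond to separated curves on a line, and can be updated in time near-linear in their perimeter [5, 17]. Section 6 needs a bound in terms of the number of runs, which may be far smaller.

A *range query* on $a$ or $b$ asks for the minimum or maximum over an index range, or for the first or last index in a range whose value is above or below a given number. Balanced trees answer such queries in logarithmic time after linear preprocessing.

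**Lemma 5.** *A threshold block with $\kappa$ runs on its four sides can be updated with $O(\kappa+1)$ range queries and $O(\kappa+1)$ further time.*

Call an entry *live* if it reaches some exit. Call an exit *live* if some entry reaches it, whether or not that entry is a source. The next lemma makes the reachability structure of Alt and Godau [1] explicit for threshold blocks.

**Lemma 6.** *Let $s=(i,j)$ be an entry and $t=(i',j')$ an exit, with $i\le i'$ and $j\le j'$. Then $s$ reaches $t$ if and only if both are live and*
$$\min a[i:i']\le\min b[j:j'],\qquad \max a[i:i']\le\max b[j:j'].\tag{2}$$

*Proof.* A traversal from $s$ to $t$ has a free cell in every row and column between them, which gives (2).

Conversely, (2) says that the rectangle spanned by $s$ and $t$ has a completely free column $i^*$ and a completely free row $j^*$. Follow a traversal from $s$ to some exit until it first meets column $i^*$ or row $j^*$. From there, move along that column or row to $(i^*,j^*)$. Symmetrically, $(i^*,j^*)$ reaches $t$. ∎

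**Lemma 7.** *Let $[\ell,\ell']$ be a run on the top side. Let $i'<\ell$ be the last column whose top cell is a live exit, or $i'=i_0-1$ if there is none. Put $y=\max a[i'+1:\ell]$. Let $j'$ be the last row with $b_{j'}\ge y$, or $j'=j_0$ if there is none. Put $\theta=\min b[j':j_1]$. For $i\in[\ell,\ell']$, the exit $(i,j_1)$ is live if and only if $\min a[\ell:i]\le\theta$.*

*Proof.* Suppose $a_c\le\theta$ for some $c\in[\ell,i]$. Column $c$ is free from row $j'$ upwards, so it suffices to reach $(c,j')$ from an entry. If $j'=j_0$, this cell is an entry.

Otherwise $b_{j'}\ge y$, and all higher rows have $b<y$. Then row $j'$ is free in columns $i'+1,\dots,c$. This finishes the case $i'=i_0-1$. In the other case, take a traversal from an entry to $(i',j_1)$. Every column that it visits above row $j'$ has $a<y$, and is therefore free in row $j'$. We leave the traversal at its last cell in row $j'$ and move right to $(c,j')$. If the traversal starts above row $j'$, we start at $(i_0,j')$ instead.

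Conversely, suppose that $\min a[\ell:i]>\theta$ and that a traversal leads from an entry to $(i,j_1)$. Choose $j''\ge j'$ with $b_{j''}=\theta$. Since $\theta<a_\ell\le y$, all rows from $j''$ upwards have $b<y$. A column in $(i',\ell]$ that attains $y$ is blocked in all these rows. Hence the traversal visits row $j''$, and does so in a column $c>i'$. Now $a_c\le\theta$, so $c<\ell$ and column $c$ is free from row $j''$ upwards. Thus $(c,j_1)$ is live, contradicting the choice of $i'$. ∎

*Proof of Lemma 5.* List the runs with $O(1)$ queries each. Scan the top runs from left to right, and use Lemma 7 to find the live suffix of each with $O(1)$ queries. The other three sides are handled by symmetry: transposing replaces $(a,b)$ by $(-b,-a)$, and reversing both sequences exchanges entries and exits.

For a live source $s$, the top cells that satisfy (2) form an interval, found with $O(1)$ queries. Order the sources down the left side and then along the bottom side. The left ends of their intervals are then non-decreasing. One linear merge therefore intersects the union of the intervals with the live exits. By Lemma 6, the result is the set of reached top cells. The right side is symmetric. ∎

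## 5 A matching upper bound

**Theorem 8.** *For every fixed $\varepsilon\in(0,1]$, given two paths in an unweighted planar graph $G$ with $N$ vertices, a $(2+\varepsilon)$-approximation of $D(P,Q)$ can be computed in $O(N^{2-\Omega(\varepsilon^3)})$ time.*

The distance is zero only if $P=Q$. By binary search, it suffices to give a procedure for integers $\Delta\in[1,N]$ that accepts if $D(P,Q)\le\Delta$ and rejects if $D(P,Q)>(2+\varepsilon)\Delta$. Put $c=\lceil12/\varepsilon\rceil$, $K=c^3$ and $L=\lceil N^\eta\rceil$, where $\eta=\Theta(1/K)$ is fixed at the end. Hidden constants may depend on $\varepsilon$.

**Large distances.** If $\Delta\ge L$, keep every $(\lfloor\Delta/2\rfloor+1)$-th vertex of $P$, starting with $p_1$. This changes the Fréchet distance by at most $\Delta/2$. Compute the new distance exactly, with one breadth-first search per kept vertex, and accept if it is at most $3\Delta/2$. This takes $O(N^2/L)$ time. From now on $\Delta<L$.

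**Additional definitions.** In a connected planar graph, one can find in linear time three shortest paths whose removal leaves components of at most half the size [20]. Apply this recursively. For every component $H$ of the recursion and every $v\in H$, add to a set $S(v)$ all separator vertices $s$ of $H$ with $\operatorname{dist}_H(v,s)\le\Delta$. Store a shortest path $\pi(v,s)$ in $H$.

A shortest path has at most $2\Delta+1$ vertices within distance $\Delta$ of $v$. Hence $|S(v)|=O(\Delta\log N)$, and truncated searches compute everything in $NL^{O(1)}$ time. If $\operatorname{dist}(u,v)\le\Delta$, then
$$\operatorname{dist}(u,v)=\min_{s\in S(u)\cap S(v)}\bigl(|\pi(u,s)|+|\pi(v,s)|\bigr),\tag{3}$$
as one sees from the last component that contains a given shortest path. So distances up to $\Delta$ can be queried in $O(L^2)$ time.

Put $\tau_k=L^{10(K+1-k)}$ for $0\le k\le K$. A vertex is *heavy* if it lies in at least $\tau_0$ of the sets $S(v)$, and *light* otherwise. Cut $P$ and $Q$ into $O(N/L)$ *pieces* of at most $L$ edges each.

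For a piece $P_i$ of $P$, let $\mathcal F_i$ consist of the paths $\pi(p,s)$ with $p\in P_i$ and $s\in S(p)$ heavy. Let $U_i$ be the set of vertices on $P_i$ and on these paths, so that $|U_i|=O(L^4)$. Put $\rho=\lfloor\Delta/c\rfloor$. A *guard set* of $P_i$ is a set of at most two vertices of $U_i\setminus P_i$ such that every path in $\mathcal F_i$ comes within distance $3\rho$ of it.

**Lemma 9.** *All but $O(N/L^3)$ pieces of $P$ have a guard set.*

*Proof.* Let $X_k$ consist of the heavy vertices and the vertices that lie in at least $\tau_k$ sets $U_i$. Then $X_0\subseteq\dots\subseteq X_K$, and double counting gives $|X_k|=O(NL^3/\tau_k)$. Since $P$ is simple, at most $2|X_K|=O(N/L^7)$ pieces meet $X_K$. Let $P_i$ be any other piece without a guard set.

*Finding three separated paths.* For $\pi\in\mathcal F_i$, let $\phi_k(\pi)$ be its first vertex in $X_k$. As $k$ grows, this vertex moves towards the start of $\pi$. Call $\pi$ *steady* on an interval of indices $k$ if the vertex moves by at most $\rho$ edges over that interval. If an interval is divided into $c$ equal parts, then $\pi$ is steady on one of them, because $c(\rho+1)>\Delta$.

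Since $P_i$ has no guard set, we can make the following choices.

1. Take any $\pi_1\in\mathcal F_i$. It is steady on some $I_1\subseteq[0,K]$ of length $c^2$. Let $\alpha=\phi_{\min I_1}(\pi_1)$.
2. Take $\pi_2\in\mathcal F_i$ at distance more than $3\rho$ from $\alpha$. It is steady on some $I_2\subseteq I_1$ of length $c$. Let $\beta=\phi_{\min I_2}(\pi_2)$.
3. Take $\pi_3\in\mathcal F_i$ at distance more than $3\rho$ from $\{\alpha,\beta\}$. It is steady on some $[k,k+1]\subseteq I_2$.

For $r=1,2,3$, put $v_r=\phi_{k+1}(\pi_r)$. Each $v_r$ is within distance $\rho$ of $X_k$. Moreover $v_1$ is within $\rho$ of $\alpha$ and $v_2$ is within $\rho$ of $\beta$, so the three vertices are pairwise more than $2\rho$ apart. Assign the piece to this $k$.

*Counting the pieces assigned to $k$.* Fix a breadth-first forest whose set of roots is $X_k$. The forest paths from $v_1,v_2,v_3$ to their roots are the *legs* of the piece. They have at most $\rho$ edges, so they end in three distinct roots.

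Let $W_i$ consist of $P_i$ and the parts of $\pi_1,\pi_2,\pi_3$ strictly before $v_1,v_2,v_3$. This set is connected, avoids $X_{k+1}$, and is adjacent to each leg. If a leg meets $W_i$, keep only its part after the last common vertex. That part still contains the root and is adjacent to $W_i$.

The sets $W_j\subseteq U_j$ avoid $X_{k+1}$, so every vertex lies in fewer than $\tau_{k+1}$ of them. Hence $W_i$ and its legs meet only $O(L^4\tau_{k+1})$ sets $W_j$. By Turán's theorem, we can select an $\Omega(1/(L^4\tau_{k+1}))$ fraction of the assigned pieces so that no selected $W_j$ meets the set $W_i$ or the legs of another selected piece.

Contract each selected $W_i$. For each root, contract the union of the selected legs that end in it. This yields a simple bipartite planar minor in which each selected piece has three neighbours among the roots. If $z$ pieces were selected, Euler's formula gives $3z\le2(z+|X_k|)$, so $z\le2|X_k|$. The number of pieces assigned to $k$ is thus
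$$O(|X_k|\,L^4\tau_{k+1})=O(NL^7\tau_{k+1}/\tau_k)=O(N/L^3).$$
Summing over the $K$ values of $k$ proves the lemma. ∎

Guards allow fast approximate updates. Put $\Delta'=\Delta+6\rho$, so that $2\Delta'\le(2+\varepsilon)\Delta$.

**Lemma 10.** *Consider the block of two pieces, and vertices $\alpha,\beta$ on neither piece whose distances to the pieces are known. Suppose that every cell $(p,q)$ of cost at most $\Delta$ satisfies $\operatorname{dist}(p,x)+\operatorname{dist}(x,q)\le\Delta'$ for some $x\in\{\alpha,\beta\}$. In $O(L\log L)$ time we can mark cells on the top and right sides so that:*

- *every such cell that a source reaches at threshold $\Delta$ is marked;*
- *every marked cell is reached by a source at threshold $2\Delta'$.*

*Proof.* Call a vertex *near* if it is within $\Delta'$ of at least one of $\alpha,\beta$, and *central* if it is within $\Delta'$ of both. For $x\in\{\alpha,\beta\}$, define a matrix $M^x$. Its cell $(p,q)$ is free if $\operatorname{dist}(p,x)+\operatorname{dist}(x,q)\le\Delta'$, or if one of $p,q$ is central and the other is near. Every free cell has cost at most $2\Delta'$.

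The matrix $M^x$ is a threshold block. Indeed, $(p,q)$ is free exactly when $w(p)+w(q)\le\Delta'$, where
$$w(v)=\begin{cases}-1&v\text{ central},\\ \min(\operatorname{dist}(v,x),\Delta'+1)&v\text{ near but not central},\\ \Delta'+2&\text{otherwise.}\end{cases}$$

Cut the block at the first central column $i^*$ and the first central row $j^*$. If either does not exist, make no cut. Process the at most four parts in wave-front order. In each part, apply Lemma 5 to both $M^\alpha$ and $M^\beta$, and mark the union of the results. The running time and the second property follow.

For the first property, take a traversal of cost at most $\Delta$ from a source to the top or right side. Colour each of its cells with an $x$ given by the hypothesis. A cell of colour $x$ is free in $M^x$, and all rows and columns of the traversal are near. If only one colour occurs, we are done.

Suppose that consecutive cells $(p,q)$ and $(\bar p,\bar q)$ have colours $\alpha$ and $\beta$. Since $\bar q\ne\beta$, we have $\operatorname{dist}(p,\beta)\le1+\operatorname{dist}(\bar p,\beta)\le\Delta'$, so $p$ is central. By symmetry, all four vertices of any colour change are central.

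Let $v$ be the first cell of the traversal with column at least $i^*$ and row at least $j^*$. It lies in column $i^*$ or in row $j^*$, and the traversal has a single colour up to and including $v$. Let $v'$ be the cell just after the last colour change.

If $v$ is in column $i^*$, replace the part between $v$ and $v'$ by moving up and then right. Otherwise move right and then up. Each new cell pairs a central vertex with a near one, so it is free in both matrices. The new traversal is free in one matrix up to $v$ and in one matrix from $v$ on. Since $v$ lies on the left or bottom side of the top-right part, the last cell gets marked. ∎

*Proof of Theorem 8.* For each piece of $P$, search for a guard set by brute force using (3). This takes $NL^{O(1)}$ time in total.

We maintain marks on the block sides. Every cell there that $(1,1)$ reaches at threshold $\Delta$ is marked, and every marked cell is reached at threshold $2\Delta'$. The first row and column take two breadth-first searches. There are three kinds of blocks.

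**Case 1: the piece of $P$ has no guard set.** Run a breadth-first search from each of its vertices and update its blocks by dynamic programming. By Lemma 9, this takes $O(N/L^3)\cdot O(NL)$ time overall.

**Case 2: the piece of $Q$ contains a guard, or $S(p)\cap S(q)$ contains a light vertex for some cell $(p,q)$.** Since $Q$ is simple, there are $O(N/L)$ blocks of the first type. There are $O(NL^2\tau_0)$ blocks of the second type, and we can list them through the light vertices. Dynamic programming with (3) handles all these blocks in $NL^{O(K)}$ time.

**Case 3: all other blocks.** For a cell $(p,q)$ of cost at most $\Delta$, the minimiser $s$ in (3) is heavy. So $\pi(p,s)$ belongs to $\mathcal F_i$ and comes within $3\rho$ of a guard $x$. This gives $\operatorname{dist}(p,x)+\operatorname{dist}(x,q)\le\Delta+6\rho$, and Lemma 10 applies. (With one guard, take $\alpha=\beta$. With none, the block has no free cell.) The searches from the guards and all these updates take $O(N^2\log N/L)$ time.

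Accept if $(n,m)$ is marked. Choosing $\eta=\Theta(1/K)$ so that $NL^{O(K)}=O(N^{3/2})$, each decision takes $O(N^{2-\eta}\log N)$ time. ∎

## 6 An upper bound for periodic plane graphs

**Theorem 11.** *Let $T$ be a periodic plane graph and let $P,Q$ be paths in $T$. Given $\Delta$, we can decide whether $D(P,Q)\le\Delta$ in $O((n+m)\log(n+m))$ time, and we can compute $D(P,Q)$ in $O((n+m)\log^2(n+m))$ time. If $P$ is an arbitrary walk, the bounds grow by one logarithmic factor.*

**Additional definitions.** Call a distance on a set of points in the plane *polygonal* if there are a norm $\|\cdot\|$ whose unit ball $\mathcal B$ is a polygon, a constant $C$, and functions $f_e,g_e$ for each side $e$ of $\mathcal B$, such that:

1. $|\operatorname{dist}(p,q)-\|q-p\||\le C$ for all $p,q$;
2. $\operatorname{dist}(p,q)=f_e(p)+g_e(q)$ whenever $q-p$ lies in the cone over $e$, at distance at least $C$ from the boundary of that cone.

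For periodic graphs, property 1 is known [7, 15]. Property 2 is where we use planarity. It generalises the well-separated faces of [16].

**Lemma 12.** *The metric of a periodic plane graph $T$ is polygonal. Along an edge, each $f_e$ and $g_e$ changes by $-1$, $0$ or $1$.*

*Proof.* Let $\bar T$ be the finite quotient of $T$ by its lattice, and write $\bar v$ for the image of $v$. A closed walk $c$ in $\bar T$ has a length $|c|$ and a displacement $t(c)$ in the lattice. Let $\mathcal B$ be the convex hull of the points $t(c)/|c|$ over the directed simple cycles $c$. It is symmetric, and it has nonempty interior because $T$ is connected.

Every walk in $\bar T$ decomposes into a simple path and simple cycles. Hence $\|q-p\|\le\operatorname{dist}(p,q)+O(1)$. Fix a side $e$, and cycles $c_1,c_2$ that give its endpoints. Suppose $q-p=\lambda_1t(c_1)+\lambda_2t(c_2)$ with $\lambda_1,\lambda_2\ge0$. Following $c_1$ for $\lfloor\lambda_1\rfloor$ rounds and $c_2$ for $\lfloor\lambda_2\rfloor$ rounds, with $O(1)$ connecting edges, leads from $p$ to $q$ in $\|q-p\|+O(1)$ steps. This proves property 1.

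Let $u$ be the linear function that equals $1$ on $e$. The *reduced length* of a walk from $v$ to $v'$ is its length minus $u(v'-v)$. It depends only on the image of the walk in $\bar T$. Closed walks in $\bar T$ have nonnegative reduced length, and $c_1,c_2$ have reduced length zero. Let $r(\bar v,\bar v')$ be the least reduced length of a walk from $\bar v$ to $\bar v'$.

A *track* of $c_i$ is a lift to $T$ of its two-way infinite repetition. It stays within bounded distance of a line with direction $t(c_i)$. The two directions are independent and $T$ is plane, so every track of $c_1$ shares a vertex with every track of $c_2$. In particular, $c_1$ and $c_2$ share a vertex $\bar o$. We claim that if $\lambda_1$ and $\lambda_2$ exceed a suitable constant, then
$$\operatorname{dist}(p,q)-u(q-p)=r(\bar p,\bar o)+r(\bar o,\bar q).\tag{4}$$

*Lower bound.* Some track of $c_1$ separates $p$ from $q$, so a shortest path meets it in a vertex $v$. Since $c_1$ has reduced length zero, $r(\bar v,\bar o)+r(\bar o,\bar v)\le0$. The reduced length of the path is thus at least
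$$r(\bar p,\bar v)+r(\bar v,\bar q)\ge r(\bar p,\bar o)+r(\bar o,\bar q).$$

*Upper bound.* Take walks of bounded length from $p$ to a lift $o_1$ of $\bar o$, and from a lift $o_2$ of $\bar o$ to $q$, with reduced lengths $r(\bar p,\bar o)$ and $r(\bar o,\bar q)$. The track of $c_1$ through $o_1$ meets the track of $c_2$ through $o_2$ in a vertex $v$. As $\lambda_1$ and $\lambda_2$ are large, $v$ comes after $o_1$ on the first track and before $o_2$ on the second.

The walk from $o_1$ via $v$ to $o_2$ is closed in $\bar T$. The remainders of its two incomplete rounds also form a closed walk. Together the two closed walks have reduced length zero, so each has reduced length zero. This proves (4).

Take $f_e(p)=r(\bar p,\bar o)-u(p)$ and $g_e(q)=r(\bar o,\bar q)+u(q)$. For adjacent $p,p'$ and a suitable distant $q$, we have $f_e(p)-f_e(p')=\operatorname{dist}(p,q)-\operatorname{dist}(p',q)\in\{-1,0,1\}$. The argument for $g_e$ is the same. ∎

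**Algorithm overview.** Let $\operatorname{dist}$ be polygonal, and let consecutive points of $P$ and of $Q$ be at distance $O(1)$. Suppose that every unit disk contains $q_j$ for at most $\mu$ indices $j$.

Let $S$ be the least power of two that is at least $n+m$, and fix an *offset* $\sigma\in\{0,\dots,S-1\}$. For $s=1,2,4,\dots,S$, the blocks of *scale* $s$ are delimited by the columns $1$, $n$ and $i\equiv0\pmod s$, and by the rows $1$, $m$ and $j\equiv\sigma\pmod s$. The whole matrix is the block of scale $2S$. We initialise its first row and column directly and update it recursively.

In a block of scale $s$, all vectors $q_j-p_i$ lie within $C's$ of the vector $z$ of its first cell, for a constant $C'$. Put $R=(C+C')s$.

**Case 1: $|\|z\|-\Delta|>R$.** By property 1, all cells are free or all are blocked. The update is trivial.

**Case 2: otherwise, if $z$ is farther than $R$ from every ray from the origin through a corner of $\mathcal B$.** By property 2, this is a threshold block with $a_i=f_e(p_i)$ and $b_j=\Delta-g_e(q_j)$. Apply Lemma 5.

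**Case 3: all other blocks.** Here $z$ is within $3R$ of a corner of $\Delta\mathcal B$. If $s=1$, update the block by brute force. Otherwise, recurse on its at most four blocks of scale $s/2$, splitting and concatenating the interval lists.

**Lemma 13.** *For some offset, computable in $O((n+m)\log^2(n+m))$ time, the recursion uses $O((\mu n+m)\log(n+m))$ range queries and further steps. If both curves have $O(1)$ points per unit disk, every offset gives $O((n+m)\log(n+m))$.*

*Proof.* A *switch* is a pair of neighbouring cells on a side of which exactly one is free, as with the switching cells of [2, 16]. A visited block costs $O(1)$ plus its number of switches, up to a constant factor. The root costs $O(n+m)$.

Every other visited block has a parent in Case 3. So at scale $s$, all its vectors $q_j-p_i$ are within $O(s)$ of a corner of $\Delta\mathcal B$. At a switch, the vector is also within $O(1)$ of the boundary of $\Delta\mathcal B$. These vectors are covered by a family $Z_s$ of $O(1)$ rectangles of size $O(1)\times O(s)$, parallel to sides of $\mathcal B$. We count at scale $s$.

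*Blocks.* There are $O(n/s+1)$ column intervals. For each, the rows of visited blocks correspond to points in $O(1)$ disks of radius $O(s)$, so there are $O(\min(\mu s^2,m))$ such rows. They make up $O(\min(\mu s,m/s)+1)$ blocks. The total is $O(\mu n+m)$.

*Vertical sides.* They lie in $O(n/s+1)$ columns. Since $Z_s$ is covered by $O(s)$ unit disks, each column has $O(\min(\mu s,m))$ switches in visited blocks. The total is again $O(\mu n+m)$.

*Horizontal sides.* Rows $1$ and $m$ contribute $O(n)$. Let $w_s(j)$ count the pairs of an index $i$ and a rectangle of $Z_s$ that contains $q_j-p_i$. The other rows contribute $O(\sum_{j\equiv\sigma\ (\mathrm{mod}\ s)}w_s(j))$. If $P$ has $O(1)$ points per unit disk, then $w_s(j)=O(\min(s,n))$, and this sum is $O(n+m)$ for every offset.

In general we average over shifts, in the manner of [8, 16]. Each $i$ contributes $O(\mu s)$ to $\sum_jw_s(j)$, and each row is selected by a $1/s$ fraction of the offsets. So the average contribution is $O(\mu n)$ per scale. Orthogonal range counting gives each $w_s(j)$ in $O(\log(n+m))$ time. We then evaluate the sum over all scales for every offset in $O(S\log S)$ time, and take the best offset. ∎

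*Proof of Theorem 11.* A path in $T$ has $O(1)$ points per unit disk. By Lemma 12, the sequences $f_e(p_i)$ and $g_e(q_j)$ have steps in $\{-1,0,1\}$. For such sequences, range queries take constant time after linear preprocessing. Range extrema are standard [3]. To find the next value below a given number, link each index to the next index with a smaller value. Each link lowers the value by exactly one, so this is a level-ancestor query [3]. The other queries are symmetric.

Lemma 13 now gives the decision bounds. Finally, $D(P,Q)-\operatorname{dist}(p_1,q_1)$ is an integer in $[0,n+m]$, which we find by binary search. ∎

## 7 Planar curves under the $L_1$ metric

Following [16], an *$(\varepsilon,\delta)$-curve* has edges of length $O(1)$ and at most $\delta$ vertices in any disk of radius $\varepsilon\le1$.

**Corollary 14.** *Let $P$ have edges of length $O(1)$, let $Q$ be an $(\varepsilon,\delta)$-curve, and put $\mu=\min(m,\delta/\varepsilon^2)$. Under $L_1$, or any other fixed norm with a polygonal unit ball, $D(P,Q)$ can be computed exactly in $O((\mu n+m)\log^3(n+m))$ time.*

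*Proof.* Such a norm is a polygonal distance with linear functions $f_e$ and $g_e$, and a unit disk contains $O(\mu)$ vertices of $Q$. With logarithmic-time range queries, Lemma 13 decides whether $D(P,Q)\le\Delta$ in $O((\mu n+m)\log^2(n+m))$ time.

The distance is one of the sums $f_e(p_i)+g_e(q_j)$. As in [16], we binary search over these sums without listing them, using linear-time selection in the Cartesian sum of two sorted sets [14]. This takes $O(\log(n+m))$ decisions. ∎
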